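\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{innerrep}{\repname}
\newenvironment{thmrep}[1]
  {\def\repname{Theorem \ref{#1}}\begin{innerrep}}
  {\end{innerrep}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title{Word maps on full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a word which is not a proper power takes every value on the full group of every aperiodic countable Borel equivalence relation. This extends the theorem of Lyndon, Dougherty and Mycielski on infinite symmetric groups, and it determines the surjective word maps on the groups of Borel, nonsingular and measure preserving automorphisms of a standard space.
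\end{abstract}

\maketitle

\section{Introduction}

Call an element $w$ of a free group \emph{universal} for a group $G$ if the equation $w(x_1,\dots,x_d)=g$ has a solution in $G$ for every $g\in G$. In \cite{Silberger}, Silberger asked whether every word that is not a proper power is universal for the infinite symmetric groups. The answer is yes, by work of Mycielski \cite{Mycielski} and an argument of Lyndon \cite{Lyndon} presented in full by Dougherty and Mycielski \cite{DM}. The measurable counterpart of Silberger's problem is the following.

\begin{question}\label{quest:main}
Which words are universal for the automorphism group of a standard measure space, and for the full group of a countable equivalence relation?
\end{question}

Words of particular shapes have been studied since Fathi proved that the group of measure preserving transformations is simple \cite{Fathi}. Ryzhikov wrote every transformation as a product of three involutions from its own full group \cite{Ryzhikov}, and Miller's thesis \cite{Miller} treats commutators and products of periodic elements in the Borel setting. These arguments depend on the form of the word. For general words there are approximate solutions: by Schneider and Thom \cite{ST}, the values of a nontrivial word are asymptotically dense in the finite symmetric groups for the normalized Hamming metric. That result holds for proper powers as well, so it cannot decide Question \ref{quest:main}.

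Our answer is the same as for symmetric groups.

\begin{thm}\label{thm:measure}
Let $E$ be an ergodic probability measure preserving countable equivalence relation on a nonatomic standard probability space. A word is universal for the full group of $E$ if and only if it is not a proper power.
\end{thm}

Neither ergodicity nor the measure plays a role in finding solutions. Theorem \ref{thm:measure} is deduced from a purely Borel statement, in which no points are discarded.

\begin{thmrep}{thm:borel}
Let $E$ be an aperiodic countable Borel equivalence relation on a nonempty standard Borel space. A word is universal for $[E]$ if and only if it is not a proper power.
\end{thmrep}

The case of a single equivalence class is the theorem of Lyndon, Dougherty and Mycielski, which we use in the proof. Other consequences, including the nonsingular and infinite measure cases, are collected in Corollary \ref{cor:groups}.

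The proof rests on a configuration in Schreier graphs that we call a \emph{switch}. It is a stretch of a $w$-orbit along which a few edges can be reconnected so as to multiply the permutation $w$, up to conjugacy, by a product of commutators of our choosing (Proposition \ref{prop:switch}). We construct finite Schreier graphs in which every $w$-orbit runs through a switch (Theorem \ref{thm:models}). Tiling the orbits of a transformation by these graphs then reduces the equation for $w$ to an equation for a product of commutators.

All of this can be done continuously, which gives a topological result too.

\begin{thmrep}{thm:cantor}
If $w$ is not a proper power, there is an $n_0$ such that every homeomorphism of the Cantor set whose orbits all have at least $n_0$ points is a value of $w$ in the homeomorphism group.
\end{thmrep}

\subsection{Methods of solving word equations}

In an infinite set, a partial solution can be extended into unused space, and errors can be pushed off to infinity. An invariant probability measure rules this out, since every vertex used to repair an error has its own equation to satisfy. One can instead start from finite solutions and use the Rokhlin lemma. This leaves an error on a small set, and for words in the commutator subgroup no correction of bounded range can remove it (Remark \ref{rmk:index}).

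We therefore put the means of correction into the finite solutions in advance. The graph-theoretic tools are classical: completion of labeled graphs as in Hall \cite{Hall} and Stallings \cite{Stallings}, unwrapping of closed paths in finite covers as in Wise \cite{Wise}, and the joining of permutation diagrams by reconnecting edges, familiar from the coset diagrams of Higman and Conder \cite{Conder}. The additional point is that a suitably surrounded edge can absorb an arbitrary $w$-orbit, however that orbit is placed.

Our results do not settle the corresponding problem for finite alternating groups, because a switch requires a long orbit. For the same reason, we do not know whether the hypothesis on orbits in Theorem \ref{thm:cantor} can be dropped.

\section{Preliminaries}

Groups act on the right, and $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Words}\label{sec:words}

Let $F$ be a finitely generated free group and $w\in F$. A \textbf{value} of $w$ in $G$ is the image of $w$ under a homomorphism $F\to G$. The set of values is closed under conjugation. It does not change if we apply an automorphism of $F$ to $w$, or replace $F$ by a free factor containing $w$. We count the identity as a proper power.

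\begin{thm}[\cite{Mycielski,Lyndon,DM}]\label{thm:LDM}
A word that is not a proper power is universal for $\Sym(\N)$.
\end{thm}

\begin{thm}[\cite{Stebe}]\label{thm:stebe}
For every nontrivial $w\in F$ and every $n\ge1$, there is a finite quotient of $F$ in which $w$ has order exactly $n$.
\end{thm}

Elements of a basis of $F$ are universal for every group. Suppose that $w$ is neither a basis element nor a proper power, and replace $F$ by the smallest free factor containing $w$. Its rank is at least two, so some epimorphism $F\to\Z$ kills $w$. Choose a basis $S$ for which this epimorphism is the exponent sum of a letter $a\in S$, and conjugate $w$ to a cyclically reduced word $s_1\cdots s_\ell$. By minimality of $F$, the letter $a$ occurs in it. Thus, writing
\[
I=\{i: s_i=a^{\pm1}\},\qquad s_i=a^{\epsilon_i}\quad(i\in I),\qquad L=|I|,
\]
we have $L\ge 2$ and $\sum_{i\in I}\epsilon_i=0$. We call such a word \textbf{normalized}.

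\subsection{Full groups}

Let $E$ be a countable Borel equivalence relation on a standard Borel space $X$. It is \textbf{aperiodic} if all its classes are infinite, and \textbf{smooth} if some Borel set meets each class exactly once. Its \textbf{full group} $[E]$ consists of the Borel automorphisms $T$ of $X$ with $x\mathrel{E}xT$ for all $x$. In the presence of a quasi-invariant measure, the \textbf{measured full group} is the quotient of $[E]$ by equality almost everywhere.

We use the following standard facts; see \cite{KM} and \cite{KST}.
\begin{enumerate}
\item[(B1)] If $E$ is aperiodic and $n\ge1$, there is a Borel subrelation of $E$ whose classes all have size $n$.
\item[(B2)] Every locally finite Borel graph has a Borel maximal independent set.
\item[(B3)] If a Borel set meets each class in a nonempty finite set, then $E$ is smooth. If $E$ is smooth and aperiodic, its classes can be enumerated by $\N$ in a Borel way.
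\end{enumerate}
If $X$ is partitioned into countably many $T$-invariant Borel sets $X_i$, and each $T|X_i$ is a value of $w$ in $[E|X_i]$, then $T$ is a value of $w$ in $[E]$.

\begin{obs}\label{obs:smooth}
Suppose that $E$ is smooth and aperiodic, and that the restrictions of $T\in[E]$ to the $E$-classes have only countably many cycle types. If $w$ is not a proper power, then $T$ is a value of $w$ in $[E]$. Indeed, Theorem \ref{thm:LDM} lets us fix a representative in $\Sym(\N)$ and a solution for each type. Enumerate the classes, and conjugate $T$ on each class to its representative by matching orbits of equal size in the order of their least elements. This is a Borel procedure.
\end{obs}

\begin{thm}[{\cite{Ryzhikov}; see \cite{Miller} or \cite[382M]{Fremlin} for this form}]\label{thm:involutions}
Every element of $[E]$ is a product of at most three involutions in $[E]$.
\end{thm}

\begin{cor}\label{cor:commutators}
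If $E$ is aperiodic, every element of $[E]$ is a product of three commutators in $[E]$.
\end{cor}

\begin{proof}
It is enough to write an involution as a commutator. On the classes where it has infinitely many $2$-cycles, group these in pairs by (B1) and use $(1\,2)(3\,4)=[(1\,2),(1\,3)(2\,4)]$. The classes where it has a finite nonzero number of $2$-cycles form a smooth relation, and Observation \ref{obs:smooth} applies there.
\end{proof}

\subsection{Paths in Schreier graphs}

Fix a normalized word $w=s_1\cdots s_\ell$. An \textbf{$S$-graph} is a directed graph with edges labeled by $S$, in which each vertex has at most one incoming and at most one outgoing edge with each label. It is \textbf{complete} if there is always exactly one of each, that is, if it is the Schreier graph of an action of $F$. A partial injection of a finite set extends to a permutation, so every finite $S$-graph is contained in a complete one with the same vertices.

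A \textbf{state} is a pair $(v,i)$ of a vertex $v$ and a \textbf{phase} $i\in\Z/\ell\Z$. A \textbf{step} goes from a state $(v,i-1)$ to the state $(vs_i,i)$ and traverses the corresponding edge. At most one step starts, and at most one step ends, at any state. A \textbf{$w$-path} is a sequence of consecutive steps, and a \textbf{$w$-cycle} is a periodic orbit of states. Since $w$ is cyclically reduced, these never backtrack. In a finite complete graph the $w$-cycles correspond to the orbits of $w$, and the \textbf{length} of a $w$-cycle is the size of its orbit.

In a complete graph, an $a$-edge $e$ is traversed by exactly $L$ steps, one for each $i\in I$. We call them the \textbf{passages} through $e$ and write them $(e,i)$.

The hypothesis that $w$ is not a proper power enters the construction through the next lemma.

\begin{lemma}\label{lem:overlap}
If two $w$-paths run along the same path of $\ell$ edges, then they do so in the same direction and with the same phases.
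\end{lemma}

\begin{proof}
Each reads a cyclic permutation of $w$ there. Opposite directions would make $w$ conjugate to $w^{-1}$, which is impossible for a nontrivial element of a free group. Different phases would make $w$ equal to a nontrivial rotation of itself, and hence a proper power.
\end{proof}

Let $\pi$ be a permutation of a set of $a$-edges in a complete graph. To \textbf{rewire} by $\pi$ is to replace each of these edges $e$ with an $a$-edge from the origin of $e$ to the terminus of $e\pi$. The new graph is again complete. Considering the two signs $\epsilon_i=\pm1$ separately gives the following rule.

\begin{obs}\label{obs:rewire}
After rewiring by $\pi$, the step that starts where the passage $(e,i)$ used to start ends where the passage $(e\pi^{\epsilon_i},i)$ used to end. All other steps are unchanged.
\end{obs}

For a finite $S$-graph $B$, attach trees wherever an edge is missing so as to obtain a complete graph, and let the \textbf{collar} $B^+$ be the $\ell$-neighborhood of $B$ in it. The only vertices of $B^+$ that lack an edge are leaves at distance $\ell$ from $B$.

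\begin{lemma}\label{lem:collar}
In a complete graph containing $B^+$, every $w$-cycle that is not contained in $B$ traverses an $a$-edge outside $B$.
\end{lemma}

\begin{proof}
Any $\ell$ consecutive steps include an $a$-edge, so this is clear if the cycle uses no edge of $B$. Otherwise it leaves $B$ at some point, and its next $\ell$ steps lead outward along an attached tree.
\end{proof}

\section{Switches and rewiring}\label{sec:switches}

Throughout this section, $w$ is normalized and $r\ge1$ is fixed.

To see where the definition comes from, imagine many copies of a $w$-path, each containing all $L$ passages through a marked $a$-edge. Rewire the marked edges by a permutation $p$ of the copies. A $w$-path then jumps between copies by $p^{\pm1}$ at each passage, and the jumps cancel because $\sum\epsilon_i=0$. If there are two marked edges whose passages are interleaved, the jumps can instead multiply to a commutator. We will see that the passages can be arranged in any order.

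Take symbols $p_1,q_1,\dots,p_r,q_r$, called \textbf{marks}, and fix $i_+\in I$ with $\epsilon_{i_+}=1$. List all pairs consisting of a mark and an element of $I$ as follows. For $j=1,\dots,r$ in turn, write $(p_j,i_+)$, then $(q_j,i_+)$, then the remaining pairs $(p_j,i)$, and then the remaining pairs $(q_j,i)$. Call the result $(m_1,i_1),\dots,(m_M,i_M)$ the \textbf{commutator list}. It satisfies
\begin{equation}\label{eq:list}
m_1^{\epsilon_{i_1}}\cdots m_M^{\epsilon_{i_M}}=[p_1,q_1]\cdots[p_r,q_r].
\end{equation}
Put $k=5M$.

\begin{definition}
A \textbf{switch} in a complete graph is a $w$-path of $k\ell$ distinct steps starting at a state $(y,0)$, together with distinct $a$-edges $e_y(m)$ indexed by the marks, such that step number $(5n-3)\ell+i_n$ is the passage $(e_y(m_n),i_n)$ for $1\le n\le M$. The vertex $y$ is the \textbf{base} of the switch. Two switches are \textbf{disjoint} if they share no step.
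\end{definition}

All passages through the marked edges of a switch occur among the listed steps. In particular, disjoint switches have different marked edges.

\begin{prop}\label{prop:switch}
Let $F$ act on a set $X$, and let $Y\subseteq X$ be the set of bases of a family of pairwise disjoint switches. Let $p_1,q_1,\dots,p_r,q_r$ be permutations of $Y$, extended by the identity to $X$, and let $c=[p_1,q_1]\cdots[p_r,q_r]$. Then $wc$ is a value of $w$ in $\Sym(X)$.

Moreover, the permutations in the solution are defined piecewise by words in $S$ and the $p_j,q_j$, on finitely many pieces obtained from $Y$ by Boolean operations and by applying such words.
\end{prop}

\begin{proof}
Rewire by the permutation $e_y(m)\mapsto e_{ym}(m)$, where $m$ ranges over the marks and $y$ over $Y$. Let $w'$ be the permutation by which $w$ acts afterwards.

By Observation \ref{obs:rewire} and induction on $t\le k\ell$, the first $t$ steps from $(y,0)$ in the new graph lead to the state that used to be $t$ steps along the switch based at $yu_t$. Here $u_t$ is the product, in order, of those $m_n^{\epsilon_{i_n}}$ with $(5n-3)\ell+i_n\le t$. Writing $c_j=u_{j\ell}$, we obtain
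\begin{equation}\label{eq:track}
y(w')^j=yc_jw^j\qquad(y\in Y,\ 0\le j\le k),
\end{equation}
where $c_0=1$, and $c_k=c$ by \eqref{eq:list}.

The points $yw^j$ with $y\in Y$ and $0\le j<k$ are distinct. Let $\Sigma$ be the set of these points. If $v\notin\Sigma$, then the $\ell$ steps from $(v,0)$ belong to no switch, so $vw'=vw$. Define a permutation $\Phi$ of $X$, equal to the identity off $\Sigma$, by
\[
(yw^j)\Phi=yc^{-1}c_jw^j=(yc^{-1})(w')^j\qquad(y\in Y,\ 0\le j<k).
\]
We check that $v\Phi w'=vwc\Phi$ for all $v\in X$. If $v=yw^j$ with $j<k-1$, then $c$ fixes $vw$ and both sides equal $(yc^{-1})(w')^{j+1}$. For every other $v$ we have $v\Phi w'=vw$, by \eqref{eq:track} when $v\in Yw^{k-1}$ and directly when $v\notin\Sigma$. In this case $vw$ lies in $Y$ or outside $\Sigma$, and $c\Phi$ fixes all such points.

Hence $wc=\Phi w'\Phi^{-1}$ is a value of $w$. For the last assertion, the origin of $e_y(m)$ is $yg_m$ for an element $g_m\in F$ that does not depend on $y$. The rewired generator is $g_m^{-1}mg_ma$ on $Yg_m$ and is $a$ elsewhere. The formula for $\Phi$ has the same piecewise form.
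\end{proof}

We next build switches. It costs nothing to allow an arbitrary order of the passages.

\begin{lemma}\label{lem:weave}
Let $\mathcal M$ be a nonempty finite set, and list $\mathcal M\times I$ in any order as $(m_1,i_1),\dots,(m_J,i_J)$. There are a finite connected $S$-graph $B$ containing no $w$-cycle, distinct $a$-edges $e(m)$ of $B$ for $m\in\mathcal M$, and a $w$-path $\beta$ in $B$ of $5J\ell$ distinct steps starting in phase $0$, such that step number $(5n-3)\ell+i_n$ of $\beta$ traverses $e(m_n)$ for every $n$.
\end{lemma}

\begin{proof}
Fix an $a$-edge $e$ in the Cayley tree of $F$. For $i\in I$, let $\theta_i$ be the $w$-path of $5\ell$ steps that starts in phase $0$ and whose step number $2\ell+i$ traverses $e$. It has at least $2\ell$ edges on each side of $e$. For $i\ne i'$, the paths $\theta_i$ and $\theta_{i'}$ meet in a segment containing $e$, and this segment has fewer than $\ell$ edges by Lemma \ref{lem:overlap}. So in the tree $\Theta=\bigcup_i\theta_i$, the first $\ell$ edges and the last $\ell$ edges of each $\theta_i$ form unbranched arcs ending at leaves, and these $2L$ leaves are distinct.

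Take a copy $\Theta_m$ of $\Theta$ for each $m\in\mathcal M$, and let $e(m)$ be its copy of $e$. For $1\le n<J$, glue the last vertex of $\theta_{i_n}$ in $\Theta_{m_n}$ to the first vertex of $\theta_{i_{n+1}}$ in $\Theta_{m_{n+1}}$. Since $s_\ell\ne s_1^{-1}$, the result $B$ is an $S$-graph. Let $\beta$ be the concatenation of these $J$ paths.

A closed path without backtracking cannot stay in a tree. Thus a $w$-cycle in $B$ crosses a gluing point and runs along one of the adjacent unbranched arcs. By Lemma \ref{lem:overlap} it shares a state with $\beta$, so it follows $\beta$ to the end. The last vertex of $\beta$ is a leaf of $B$, where the cycle cannot continue. Hence $B$ has no $w$-cycle, and consequently $\beta$ repeats no step.
\end{proof}

Apply Lemma \ref{lem:weave} to $L+1$ disjoint sets of marks and one further symbol $\ast$. Use the list formed by $L+1$ commutator lists, with one of the $L$ pairs $(\ast,i)$ inserted between each two consecutive ones. We call the resulting graph $B$ a \textbf{block}, and $e(\ast)$ its \textbf{spare edge}. In any complete graph containing a block, the path $\beta$ contains $L+1$ disjoint switches, and
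\begin{equation}\label{eq:spare}
\begin{gathered}
\text{each passage through the spare edge is preceded and followed along $\beta$ by a switch,}\\
\text{with no other passage through the spare edge in between.}
\end{gathered}
\end{equation}

Completing a block creates $w$-cycles over which we have no control. The next lemma makes them less numerous than the spare edges.

\begin{lemma}\label{lem:few}
For every $Q\ge1$, there are an integer $D$ and a finite complete graph that contains $D$ disjoint copies of the collar $B^+$ of a block and has at most $D-Q$ $w$-cycles.
\end{lemma}

\begin{proof}
Let $V_0$ be a complete graph containing $B^+$ with the same vertices, and let $b$ be its number of $w$-cycles. Let $F_0$ be the free group on the edges of $V_0$ outside $B^+$. Recording these edges in order turns each $w$-cycle $z$ into a cyclic word $\bar z$ in $F_0$.

The word $\bar z$ is nonempty, since a $w$-cycle in $B^+$ would lie in $B$. It is also cyclically reduced. Otherwise $z$ would arrive at a leaf $v$ of $B^+$ along an outside edge, run around a nontrivial loop in $B^+$, and leave along the same edge. This loop must begin with the path of $\ell$ edges from $v$ to $B$ and end with its reverse, contradicting Lemma \ref{lem:overlap}. So each $\bar z$ has infinite order.

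By residual finiteness, $F_0$ has a finite quotient $H$ of order $D\ge2Q$ in which every $\bar z$ has order at least $2b$. The associated regular cover of $V_0$ is a complete graph containing $D$ disjoint copies of $B^+$. Each of the $b$ cycles lifts to at most $D/(2b)$ cycles, for a total of at most $D/2\le D-Q$.
\end{proof}

\begin{definition}
A \textbf{model} is a finite complete graph together with a nonempty family of pairwise disjoint switches. A $w$-cycle of a model is \textbf{live} if it contains one of these switches, and \textbf{idle} otherwise.
\end{definition}

\begin{thm}\label{thm:models}
Let $w$ be normalized and $r\ge1$.
\begin{enumerate}
\item There is an $N$ for which there exist models with $N$ and with $N+1$ vertices that have no idle cycles.
\item For every finite list $n_1,\dots,n_t$ of positive integers, there is a model whose idle cycles have exactly these lengths, counted with multiplicity.
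\end{enumerate}
\end{thm}

\begin{proof}
Both parts follow from one construction. Let $Z$ be a finite complete graph, possibly empty, with at most $Q$ $w$-cycles. Let $\mathcal P$ be a set of its $w$-cycles such that every other $w$-cycle of $Z$ traverses an $a$-edge that is traversed by no member of $\mathcal P$. Let $V$ be the graph given by Lemma \ref{lem:few} for $Q$, with its $D$ blocks. We will rewire $V\sqcup Z$ into a model whose idle cycles are exactly the members of $\mathcal P$.

On each $w$-cycle of $V\sqcup Z$ outside $\mathcal P$, choose an $a$-edge that lies in no block and on no member of $\mathcal P$. In $V$ this is possible by Lemma \ref{lem:collar}, applied to the union of the blocks. At most $D$ edges are chosen, so we can pair them with the spare edges of distinct blocks. Rewire by the involution that exchanges the two edges of each pair. This disturbs neither the switches in the blocks nor the members of $\mathcal P$.

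Let $z\notin\mathcal P$ be a $w$-cycle of the new graph. It traverses a rewired edge, for otherwise it would be an old cycle avoiding all chosen edges. By Observation \ref{obs:rewire}, at such an edge $z$ takes a step that either starts where a passage through a spare edge used to start, or ends where one used to end. The only edge of a block that has changed is its spare edge. So by \eqref{eq:spare}, the cycle $z$ runs through a switch before this step in the first case, and after it in the second. Thus $z$ is live.

For (1), take $Q=1$ and $\mathcal P=\emptyset$. Using the same $V$ both times, let $Z$ be first the empty graph and then the complete graph with one vertex.

For (2), let $P$ be a disjoint union of circles labeled $w^{n_1},\dots,w^{n_t}$, and let $Z$ be a finite complete graph containing $P^+$. By Lemma \ref{lem:overlap}, the only $w$-cycles contained in $P$ are the $t$ evident ones. Take these as $\mathcal P$. Lemma \ref{lem:collar} supplies the required edges on all other cycles of $Z$.
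\end{proof}

\section{Applications to groups of transformations}

We first explain how models are laid along the orbits of a permutation $T$ of a set $X$. An \textbf{interval} is a set $\{x,xT,\dots,xT^{n-1}\}$ of $n$ distinct points. Consider a model with $n$ vertices on live cycles. List these vertices one cycle after another, reading each cycle in the order given by $w$ and starting from the base of a switch. Identify this list with an interval of length $n$. Identify the idle cycles, if there are any, with $T$-orbits of the same lengths, so that $w$ agrees with $T$ on them. We call the resulting subset of $X$ a \textbf{tile}.

\begin{obs}\label{obs:tiles}
Suppose that $X$ is partitioned into tiles. Then $F$ acts on $X$, preserving each tile. Let $Y$ be the set of bases of all the switches. We have $xw=xT$ unless $x$ is the last listed vertex of a live cycle, in which case $xw\in Y$. Therefore
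\[
T=wc,\qquad\text{where $c=w^{-1}T$ is supported on $Y$.}
\]
\end{obs}

Every integer that is at least $N^2$ is a sum of copies of $N$ and $N+1$. With $N$ as in Theorem \ref{thm:models}, every interval of length at least $N^2$ can thus be partitioned into tiles.

\begin{thm}\label{thm:borel}
Let $E$ be an aperiodic countable Borel equivalence relation on a nonempty standard Borel space. A word is universal for $[E]$ if and only if it is not a proper power.
\end{thm}

\begin{proof}
Let $m\ge2$, and let $T\in[E]$ consist of one $m$-cycle and fixed points. An $m$th root of $T$ would commute with $T$, so it would act on the support of $T$ as a power of $T$. Its $m$th power would then be trivial there. Hence proper powers are not universal.

For the converse, we may assume that $w$ is normalized. Take $r=3$ and let $N$ be given by Theorem \ref{thm:models}. Fix $T\in[E]$. For $n<N^2$, let $X_n$ be the union of the $T$-orbits of size $n$, and let $X_\ast$ be the union of all other orbits. Call an $E$-class \emph{exceptional} if it meets one of these finitely many sets in a nonempty finite set. The exceptional classes form a Borel set on which $E$ is smooth, by (B3).

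On an exceptional class where the sizes of the $T$-orbits have a finite bound, $T$ has one of countably many cycle types. Observation \ref{obs:smooth} deals with these classes, and we remove them. Each remaining exceptional class contains an infinite orbit or arbitrarily long finite ones. So every remaining class meets $X_\ast$ in an empty or infinite set.

Next consider, for fixed $n<N^2$, the points of $X_n$ whose class meets $X_n$ in an infinite set. By Theorem \ref{thm:stebe}, there is a finite quotient $H$ of $F$ in which $w$ has order $n$. In the regular action of $H$, the word $w$ has $|H|/n$ orbits, all of size $n$. By (B1), we can group the $T$-orbits under consideration into batches of $|H|/n$, each within one $E$-class. Identifying each batch with $H$ exhibits $T$ on this set as a value of $w$. We remove these sets too.

Let $X'$ be what is left. It consists of the remaining points of $X_\ast$, together with a finite union $P_C$ of short orbits in each remaining exceptional class $C$. We partition $X'$ into tiles in a Borel way, each tile lying in one $E$-class.

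For each finite cycle type, fix a model as in Theorem \ref{thm:models}(2). In an exceptional class $C$, take the model whose idle cycles have the type of $T|P_C$, and let $n_C$ be its number of vertices on live cycles. Using the enumeration of $C$, select an orbit in $C\cap X_\ast$ with at least $n_C+N^2$ points, and an interval of length $n_C$ in it. This interval and $P_C$ form one tile. The rest of the selected orbit is an interval of length at least $N^2$ or a pair of half-lines, so it can be tiled by the models of Theorem \ref{thm:models}(1).

On the other orbits in $X_\ast\cap X'$, apply (B2) to the graph joining $x$ to $xT^j$ for $0<|j|<N^2$. A maximal independent set cuts these orbits into intervals of finite length at least $N^2$. We tile each of them by a fixed rule depending only on its length.

By Observation \ref{obs:tiles}, we now have a homomorphism $F\to[E|X']$ and a Borel set $Y$ of bases such that $T|X'=wc$ with $c\in[E|Y]$. Every class that meets $X'$ contains infinitely many tiles, so $E|Y$ is aperiodic. By Corollary \ref{cor:commutators}, $c$ is a product of three commutators in $[E|Y]$. Proposition \ref{prop:switch} then expresses $T|X'$ as a value of $w$, and its last assertion places the solution in $[E|X']$.
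\end{proof}

\begin{cor}\label{cor:groups}
A word that is not a proper power is universal for each of the following groups:
\begin{enumerate}
\item the measured full group of an aperiodic countable Borel equivalence relation, for any $\sigma$-finite quasi-invariant measure;
\item the group of Borel automorphisms of an uncountable standard Borel space;
\item the group of measure preserving transformations, and the group of nonsingular transformations, of a nonatomic $\sigma$-finite standard measure space.
\end{enumerate}
\end{cor}

\begin{proof}
The group in (1) is a quotient of $[E]$. For (2) and (3), let $T$ be given and choose an aperiodic transformation $R$ in the same group. After discarding an invariant null set in case (3), the transformations $T$ and $R$ generate an aperiodic countable Borel equivalence relation. Its full group contains $T$ and lies in the given group.
\end{proof}

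\begin{proof}[Proof of Theorem \ref{thm:measure}]
One direction is Corollary \ref{cor:groups}(1). For the other, fix $m\ge2$. Split the space into $m$ sets of equal measure that are permuted cyclically by an element of order $m$ in the full group. Multiply this element by one that is supported on one of the sets and is ergodic there; see \cite[Section 3]{Kechris}. The product $T$ is ergodic and has an eigenfunction $f$ with eigenvalue $e^{2\pi i/m}$.

Suppose $R^m=T$. Then $R$ commutes with $T$, so ergodicity gives $f\circ R=\lambda f$ for a scalar $\lambda$. The function $f^m$ is a nonzero constant, whence $\lambda^m=1$ and $f\circ T=f$. This is a contradiction, so $T$ is not an $m$th power.
\end{proof}

The same transformation $T$ has no $m$th root among nonsingular transformations. A single cycle similarly has none among Borel automorphisms. For the infinite measure case, one can use a conservative ergodic transformation with the same eigenvalue. So proper powers are not universal for the groups in Corollary \ref{cor:groups}(2) and (3) either.

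\begin{thm}\label{thm:cantor}
If $w$ is not a proper power, there is an $n_0$ such that every homeomorphism of the Cantor set whose orbits all have at least $n_0$ points is a value of $w$ in the homeomorphism group.
\end{thm}

\begin{proof}
We may assume that $w$ is normalized. By Anderson \cite{Anderson}, there is an $r$ such that every homeomorphism of the Cantor set is a product of $r$ commutators. Let $N$ be given by Theorem \ref{thm:models} for this $r$, and put $n_0=N^2$.

Let $T$ be as in the statement. Since $T^j$ has no fixed point for $0<j<n_0$, finitely many clopen sets that are independent for the graph joining $x$ to $xT^j$, $0<|j|<n_0$, cover the space. Running through them greedily produces a clopen maximal independent set. Its return time is continuous and at least $N^2$. Tiling the return intervals by a rule depending only on their length, we obtain from Observation \ref{obs:tiles} a continuous action of $F$ and a nonempty clopen set $Y$ of bases with $T=wc$, where $c$ is a homeomorphism of $Y$. As $Y$ is a Cantor set, $c$ is a product of $r$ commutators of homeomorphisms of $Y$. The solution given by Proposition \ref{prop:switch} is defined on clopen pieces, so it consists of homeomorphisms.
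\end{proof}

\begin{remark}\label{rmk:index}
If $T$ is an aperiodic Borel automorphism, Theorem \ref{thm:borel} can be applied to its own orbit equivalence relation. The solution then moves each point within its $T$-orbit. In general it cannot do so by a bounded, or even integrable, amount. Suppose that $T$ is ergodic for a probability measure. The mean displacement along $T$-orbits is a homomorphism from the $\mathrm L^1$ full group of $T$ onto $\Z$ that sends $T$ to $1$ \cite{LeMaitre}. So $T$ is not a value in that group of any word in $[F,F]$. The tiles above have bounded size, and all the unbounded displacement comes from the commutators placed in the switches.
\end{remark}

\end{document}
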